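# Sample-optimal learning of time-dependent quantum dynamics with general local noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We show how to learn a time-dependent few-body Lindbladian on $n$ qubits, uniformly on any fixed time interval, from product Pauli preparations, forward evolution and product Pauli measurements. The previous guarantee in this access model requires a known graph of polynomial growth and weak onsite Pauli dephasing. We allow arbitrary non-unital and multiqubit dissipation of any constant strength on an unknown graph of bounded degree. When the dissipative terms are unital, we also allow long-range Hamiltonians of bounded strength per qubit. For schedules that are polynomials of degree $m$, we prove that
$$
\Theta\big(m^4\epsilon^{-2}\log(n/\delta)\big)
$$
samples are necessary and sufficient for error $\epsilon$ and failure probability $\delta$. We also determine the optimal rates for trigonometric and Hölder schedules. The main tool is a quantitative backward uniqueness theorem: in finite time, a local Lindbladian can shrink a local observable only by a factor independent of $n$.

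## 1. Introduction

Pulses, ramps and annealing schedules make the generator of a quantum device depend on time. Learning it is harder than learning a static generator. Every experiment starts at time zero, so the generator at time $t$ is visible only through all of the unknown and irreversible evolution that precedes it.

Stilck França, Rouzé, Werner and Möbus [1] gave the first scalable protocol for this task. It learns a geometrically local Hamiltonian with weak onsite Pauli dephasing from $\widetilde O(\epsilon^{-2}\mathrm{poly}(m)\log(n/\delta))$ samples, where $m$ is an effective degree of the schedules. They prove a lower bound of $\Omega(m)$. They leave open non-unital dissipation, multiqubit dissipation, unknown interaction structure and algebraically decaying interactions.

We resolve the first three questions, and the fourth for unital noise. We also remove the weak-dissipation and polynomial-growth assumptions, and we determine the sample complexity up to a constant factor. As in [1], the time horizon and the locality parameters are constants.

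The weak-dissipation condition in [1] serves to build local probes that undo the evolution. We use a weaker property: the Heisenberg evolution is injective on local operators, with a bound uniform in $n$. We prove this for every few-body Lindbladian of bounded strength per qubit. We then replace derivative estimation by exact integral equations over short windows, which leads to the optimal rates.

## 2. Main result

### 2.1 Setup and basic notions

**Pauli strings and norms:** We expand operators as $X=\sum_QX_QQ$ over Pauli strings and identify $X$ with its coefficient vector. We write $\|X\|$ for the operator norm and $|X|_p$ for the $\ell_p$ norm of the coefficients, so that
$$
|X|_\infty\le |X|_2\le\|X\|\le |X|_1 .
$$
The weight $\mathrm{wt}(Q)$ is the size of the support of $Q$. An operator has weight at most $q$ if every string in its expansion does. For functions, $\|\cdot\|_\infty$ is the supremum norm on $[0,T]$.

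**Parametrizing the generators:** We consider
$$
\mathcal S(t)(X)=-\frac i2\sum_{A\ne I}h_A(t)[A,X]+\sum_{\gamma\in\Gamma}\sum_{A,B}c^\gamma_{AB}(t)\Big(AXB-\frac12\{BA,X\}\Big). \tag{1}
$$
Here $\Gamma$ is a family of sets of qubits, and the inner sum runs over nonidentity strings supported in $\gamma$. Each matrix $c^\gamma(t)$ is positive semidefinite, and all coefficients are continuous. Put $c_{AB}=\sum_\gamma c^\gamma_{AB}$. The *schedules* are the real functions $h_A$, $\operatorname{Re}c_{AB}$ and $\operatorname{Im}c_{AB}$.

Write $\mathcal S=\sum_a\mathcal S_a$, with one term for each nonzero $h_A$ and one for each $\gamma\in\Gamma$. Term $a$ has support $\gamma_a$ and strength $g_a$, equal to $\|h_A\|_\infty$ or $2\sum_{A,B}\|c^\gamma_{AB}\|_\infty$ respectively. The generator is *$(k,g)$-local* if
$$
|\gamma_a|\le k\ \text{ for all }a,\qquad \sum_{a:\,i\in\gamma_a}g_a\le g\ \text{ for all qubits }i .
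$$
The interaction graph joins two qubits when they lie in a common $\gamma_a$.

The maps $X\mapsto AXB$ are isometries for all the norms above. Hence $\mathcal S_a$ and its adjoint $\mathcal S_a^*$ have induced norm at most $g_a$ in each of them. The adjoint annihilates every string disjoint from $\gamma_a$. So does $\mathcal S_a$ if it is *unital*, meaning $\mathcal S_a(t)(I)=0$.

**Propagators:** The forward channel solves $\partial_t\Phi(s,t)=\mathcal S(t)\Phi(s,t)$ with $\Phi(s,s)=\mathrm{id}$. Put $\mathcal L=\mathcal S^*$ and $\tau=\Phi^*$. Then $\tau(s,t)$ contracts the operator norm, and
$$
\partial_t\tau(s,t)=\tau(s,t)\mathcal L(t),\qquad \tau(s,t)=\tau(s,s')\,\tau(s',t). \tag{2}
$$

**Parametrizing time dependences:** Let $\mathcal F$ be a finite-dimensional space of bounded, piecewise continuous real functions on $[0,T]$, with an efficiently computable basis.

**Definition 2.1 (Mesh).** A *$\beta$-mesh* for $\mathcal F$ is a list of disjoint open intervals $I_1,\dots,I_J\subset[0,T]$, ordered by increasing length, with the following property. For each $t\in[0,T]$ there is a $j$ such that
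$$
|s-t|\le\beta\quad\text{and}\quad |f(s)-f(t)|\le\beta\|f\|_\infty\qquad\text{for all }s\in I_j,\ f\in\mathcal F .
$$

Let $t_j$ be the midpoint of $I_j$. For $\beta\le1/2$ the definition gives
$$
\|f\|_\infty\le2\max_j|f(t_j)|\quad(f\in\mathcal F),\qquad\text{and hence}\qquad\dim\mathcal F\le J. \tag{3}
$$

### 2.2 Problem and main result

**Problem 2.1.**

**Structural assumptions:** The generator (1) is $(k,g)$-local, and each qubit lies in at most $d$ sets of $\Gamma$. In addition, one of the following holds.

- *Sparse case:* each qubit lies in the supports of at most $d$ terms, Hamiltonian terms included.
- *Unital case:* every term is unital. The Hamiltonian may couple all qubits to one another.

Every schedule is within uniform distance $\rho$ of $\mathcal F$. The learner knows $k,d,g,T,\mathcal F,\rho$ and which case holds, but does not know the supports.

**Access model:** One sample consists of preparing a product of Pauli eigenstates, applying $\Phi(0,t)$ for a chosen $t\in[0,T]$, and measuring each qubit in a Pauli basis.

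**Goal:** Estimate every $h_A$ and $c_{AB}$ uniformly on $[0,T]$.

The unital case includes Hermitian jump operators together with two-body couplings that decay as $r^{-a}$ on a $D$-dimensional lattice, for any $a>D$. Throughout, $0<\epsilon<1$ and $0<\delta\le1/4$, and constants may depend on $k,d,g,T$.

**Theorem 2.1 (Learning with general local noise).** There are computable constants $\beta\in(0,1/4]$ and $C$ with the following property. Given a $\beta$-mesh for $\mathcal F$, a nonadaptive protocol solves Problem 2.1 with error at most $\epsilon+C\rho$ and probability at least $1-\delta$, using
$$
S\le\frac C{\epsilon^2}\sum_{j=1}^J\frac{\log(nj/\delta)}{|I_j|^2} \tag{4}
$$
samples, total evolution time at most $TS$, and $\mathrm{poly}(n,S)$ classical time.

In particular, if $\|f'\|_\infty\le M\|f\|_\infty$ on $\mathcal F$ for some $M\ge1$, then $S=O(M^3\epsilon^{-2}\log(nM/\delta))$ suffices.

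The last statement covers all Markov-stable function systems of [1]. It needs no interpolation algorithm, no closure under iterated integrals, and no approximation of derivatives.

**Theorem 2.2 (Optimal rates).** For $\epsilon$ below a constant, the optimal number of samples and the optimal total evolution time for error $\epsilon$ in Problem 2.1 are as follows, in both cases.

| Schedules | Complexity |
|---|---|
| Polynomials of degree at most $m$, $m\ge1$ | $\Theta\big(m^4\epsilon^{-2}\log(n/\delta)\big)$ |
| $T$-periodic trigonometric polynomials of degree at most $m$, $m\ge1$ | $\Theta\big(m^3\epsilon^{-2}\log(nm/\delta)\big)$ |
| $\alpha$-Hölder functions, for fixed $\alpha>0$ | $\Theta\big(\epsilon^{-2-3/\alpha}\log(n/(\epsilon\delta))\big)$ |

The lower bounds already hold for weak onsite dephasing. They also hold for learners that choose times adaptively and use ancillas, quantum memory and arbitrary operations between calls to $\Phi(0,t)$.

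Here $f$ is $\alpha$-Hölder if $|f^{(r)}(t)-f^{(r)}(s)|\le|t-s|^{\alpha-r}$ for $r=\lceil\alpha\rceil-1$.

The sparse case rests on the next statement, which requires neither a degree bound nor unitality.

**Theorem 2.3 (Backward uniqueness).** There is a computable constant $C_*=C_*(k,gT)$ such that, for every $(k,g)$-local generator and every operator $O$ supported on $\ell\ge1$ qubits,
$$
\|\tau(0,t)O\|\ge e^{-C_*\ell}\,\|O\|\qquad(0\le t\le T).
$$

**Remark.** Our constants grow quickly with $gT$. They are doubly exponential in the unital case and a tower of exponentials of fixed height in the sparse case. The degree of the polynomial running time also depends on $k,d,g,T$. We do not improve the dependence on $T$ that [1] obtains in its weakly dephasing regime.

## 3. Informal overview of the protocol

### 3.1 From the master equation to window averages

For a Pauli string $P$ of weight at most $k$, let $x_P(t)=\mathcal L(t)P$. These operators determine the generator. Integrating (2) gives
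$$
\tau(0,b)P-\tau(0,a)P=\int_a^b\tau(0,s)\,x_P(s)\,ds . \tag{5}
$$
Process shadows taken at $a$ and $b$ estimate the left side. Shadows taken at random times in $(a,b)$ estimate the linear map on the right. Both estimates are unbiased.

**Takeaway:** The unknown functions satisfy exact linear equations with measurable coefficients.

### 3.2 Why the equations are stable

We need $\tau(0,t)$ to be bounded below on local operators. Strong noise makes the inverse evolution expansive, and its Dyson series is controlled uniformly in $n$ only for short times. However, an evolved local operator always has exponentially good low-weight approximations. Analytic continuation then shows that an operator that is very small after a short step was already small before that step. A constant number of steps covers $[0,T]$.

**Takeaway:** Strong or non-unital noise changes the conditioning only by a constant factor.

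### 3.3 Choosing the windows

The windows must be short enough that functions in $\mathcal F$ vary on each by a small constant fraction of their supremum. A window $I$ costs about $(\epsilon|I|)^{-2}$ samples. For polynomials, the $j$-th window from an endpoint has length of order $j/m^2$.

**Takeaway:** The total cost is $m^4\epsilon^{-2}\sum_jj^{-2}$, which is dominated by the endpoint windows.

## 4. Comparison to previous results

**Time-dependent generators:** The closest work is [1], whose generators belong to both cases of Problem 2.1. For polynomial schedules, Theorem 2.2 closes the gap between its linear lower bound and its unspecified polynomial upper bound, and removes all logarithms of $1/\epsilon$. The exponent four is consistent with the finite-range numerical fits reported there. Jiménez-Rodríguez et al. [2] learn time-dependent Hamiltonians of known sparse structure in a different access model, based on continuous weak measurement with calibrated dephasing. We know of no earlier guarantee for general time-dependent local dissipation.

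**Time-independent Lindbladians:** Following [3], Arad et al. [4], Möbus et al. [5], and Lewis, Tang and Wright [6] showed how to learn static local Lindbladians of unknown structure. Under bounded-degree assumptions they need $\widetilde O(\epsilon^{-2}\log n)$ samples. These protocols use short evolution times, at which the channel is locally close to the identity. They therefore do not face the inversion problem addressed by Theorem 2.3. In the static setting, [4] and [6] also allow long-range couplings together with non-unital noise, a combination we do not cover.

**Techniques we build on:** We use the process shadows of [3]. Integrated equations of motion serve as learning constraints in [7, 8]. Our linear program is similar in spirit to the Dantzig selector [9]. Kuwahara [10] concatenated short-time expansions to control operator weight under Hamiltonians, and Lemma 5.2 is a dissipative variant. Propagating smallness by analyticity is a classical method for ill-posed problems [11]. Section 6.2 extends the inverse probes of [1]. Appendix A is the thresholded peeling procedure of [4]; see also [5, 6]. The reduction of dephasing to classical coin flips in Section 8 appears for static rates in [4].

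## 5. Approximating evolved operators by low-weight operators

Set
$$
\Delta_0=\frac1{2^{k+2}kg},\qquad N_0=\lceil T/\Delta_0\rceil,\qquad\Lambda=(5k)^{N_0},\qquad\|X\|_*=\sum_Q2^{\mathrm{wt}(Q)}|X_Q| .
$$
For an integer $q\ge1$, let $\mathcal W_q$ be the set of operators of weight at most $q$ with $|X|_1\le2^q$. These sets increase with $q$. An operator of norm one on $\ell$ qubits lies in $\mathcal W_\ell$, because $|X|_1\le2^\ell|X|_2$.

**Lemma 5.1 (Short steps).** Let $\mathcal G=\mathcal L$, or let $\mathcal G=\mathcal S$ if all terms are unital. Let $\mathcal E=\sum_{j\ge0}D_j$ be the Dyson series of $z\mathcal G$ over an interval of length $\Delta$, with either time ordering. Assume $z\in\mathbb C$ and $|z|\Delta\le\Delta_0$.

(a) If $X$ has weight at most $q$, then $\|D_jX\|_*\le4^q2^{-j}|X|_1$.

(b) If $X\in\mathcal W_q$, then $X'=\sum_{j\le4q}D_jX$ lies in $\mathcal W_{5kq}$, and $\|\mathcal EX-X'\|_*\le2^{-q}$.

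*Proof.* Only terms that meet the support of a string act on it. So $\mathcal G(t)$ sends a string of weight $p$ to an operator of weight at most $p+k$ and $\ell_1$ norm at most $gp$. Therefore
$$
|D_jX|_1\le\frac{(g\Delta_0)^j}{j!}\prod_{i=0}^{j-1}(q+ik)\,|X|_1\le(kg\Delta_0)^j\binom{q+j-1}{j}|X|_1\le2^{q-(k+1)j}|X|_1 .
$$
Since $D_jX$ has weight at most $q+jk$, part (a) follows.

In (b), $X'$ has weight at most $q+4kq\le5kq$, and $|X'|_1\le2\cdot8^q\le2^{5kq}$. The remainder is at most $8^q\sum_{j>4q}2^{-j}=2^{-q}$. ∎

**Lemma 5.2 (Finite times).** Let $X\in\mathcal W_q$ and $0\le s\le t\le T$. There is a $Y\in\mathcal W_{\Lambda q}$ with
$$
\|\tau(s,t)X-Y\|\le2^{1-q}.
$$
It is supported within distance $\Lambda q$ of the support of $X$ in the interaction graph.

*Proof.* Factor $\tau(s,t)$ into $N_0$ steps of length at most $\Delta_0$. Apply them in turn, truncating each as in Lemma 5.1(b). After $l$ steps the truncated operator lies in $\mathcal W_{(5k)^lq}$.

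Each truncation error is propagated by the remaining exact steps, which are contractions. The total error is thus at most $\sum_{l\ge0}2^{-(5k)^lq}\le2^{1-q}$. The generator is applied at most $\sum_{l<N_0}4(5k)^lq\le\Lambda q$ times, and each application extends the support by distance at most one. ∎

## 6. Obtaining a well-conditioned linear system

For a constant $w$ chosen below, define the real matrix
$$
F(t)_{RQ}=2^{-n}\operatorname{tr}\big[Q\,\Phi(0,t)(R)\big],\qquad\mathrm{wt}(R)\le w,\quad\mathrm{wt}(Q)\le2k .
$$
Thus $F(t)v$ lists the Pauli coefficients of $\tau(0,t)v$ up to weight $w$.

Let $u=k+dk^2$. Call a Hermitian operator *admissible* if it has weight at most $2k$ and, in the sparse case, is supported on at most $2u$ qubits.

**Proposition 6.1.** In both cases of Problem 2.1 there are computable constants $w$ and $0<\kappa\le C_0$ such that, for all admissible $v$ and all $s,t\in[0,T]$,
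$$
\kappa|v|_\infty\le|F(t)v|_\infty\le C_0|v|_\infty,\qquad|(F(t)-F(s))v|_\infty\le C_0|t-s|\,|v|_\infty . \tag{6}
$$

### 6.1 Backward uniqueness and the sparse case

**Lemma 6.2 (One backward step).** Let $0<\theta<1$ and $0\le s'-s\le\theta^2\Delta_0/4$. If $X$ has weight at most $q$, then
$$
\|\tau(s,s')^{-1}X\|\le\|X\|^{1-\theta}\big(2\cdot4^q|X|_1\big)^\theta .
$$

*Proof.* For $z\in\mathbb C$, let $\Psi_z$ solve $\partial_t\Psi_z(t)=z\mathcal L(t)\Psi_z(t)$ with $\Psi_z(s)=\mathrm{id}$. It is entire in $z$ and has three properties.

1. By (2), $\tau(s,t)\Psi_{-1}(t)$ is constant in $t$. Hence $\Psi_{-1}(s')=\tau(s,s')^{-1}$.
2. For real $z\ge0$, $\Psi_z(s')$ is a limit of products of unital completely positive maps $e^{\Delta z\mathcal L(t)}$. Hence $\|\Psi_z(s')X\|\le M_0:=\|X\|$.
3. For $|z|\le4/\theta^2$, Lemma 5.1(a) gives $\|\Psi_z(s')X\|\le M_1:=2\cdot4^q|X|_1$.

Substitute $z=4\zeta^2/\theta^2$, with $\zeta$ in the upper half of the unit disc. The function $\log\|\Psi_z(s')X\|$ is subharmonic in $\zeta$. It is at most $\log M_0$ on the diameter and at most $\log M_1$ on the arc.

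The bounded harmonic function $\omega(\zeta)=\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$ equals $0$ on the diameter and $1$ on the arc. The maximum principle gives
$$
\|\Psi_z(s')X\|\le M_0^{1-\omega(\zeta)}M_1^{\omega(\zeta)} .
$$
The point $z=-1$ corresponds to $\zeta=i\theta/2$, where $\omega=\frac4\pi\arctan(\theta/2)\le\theta$. Since $M_0\le M_1$, the claim follows. ∎

*Proof of Theorem 2.3.* Normalize $\|O\|=1$. Put $q_0=5\ell$, $\theta=1/(2+6\Lambda)$ and $O_s=\tau(s,t)O$. Consider times $0\le s\le s'\le t$ with $s'-s\le\theta^2\Delta_0/4$. We claim that, for every integer $q\ge q_0$,
$$
\|O_s\|\le2^{-4q}\quad\Longrightarrow\quad\|O_{s'}\|\le2^{-q}. \tag{7}
$$

For each integer $p\ge4q$ we have $O\in\mathcal W_p$. Lemma 5.2 therefore gives $Y_p\in\mathcal W_{\Lambda p}$ with $\|O_s-Y_p\|\le2^{1-p}$. Set $Z_{4q}=Y_{4q}$, and $Z_p=Y_p-Y_{p-1}$ for $p>4q$. Then $O_s=\sum_{p\ge4q}Z_p$, each $Z_p$ has weight at most $\Lambda p$, and
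$$
|Z_p|_1\le2\cdot2^{\Lambda p},\qquad\|Z_p\|\le6\cdot2^{-p}.
$$
For $p=4q$, the last bound uses the hypothesis of (7).

By Lemma 6.2 and the choice of $\theta$,
$$
\|\tau(s,s')^{-1}Z_p\|\le(6\cdot2^{-p})^{1-\theta}(4\cdot8^{\Lambda p})^\theta\le6\cdot2^{-p/2}.
$$
Since $O_{s'}=\tau(s,s')^{-1}O_s$, summing over $p$ gives $\|O_{s'}\|\le21\cdot2^{-2q}$. This is at most $2^{-q}$ because $q\ge5$, which proves (7).

Now divide $[0,t]$ into $N_1=\lceil4T/(\theta^2\Delta_0)\rceil$ equal steps. If $\|O_0\|\le2^{-4^{N_1}q_0}$, then $N_1$ applications of (7) give $\|O\|=\|O_t\|\le2^{-q_0}<1$, a contradiction. The theorem holds with $C_*=5\cdot4^{N_1}\ln2$. ∎

*Proof of Proposition 6.1, sparse case.* Normalize $\|v\|=1$, so that $|v|_\infty\le1$. Theorem 2.3 gives $\|\tau(0,t)v\|\ge\mu:=e^{-2C_*u}$. Choose $q\ge2u$ with $2^{1-q}\le\mu/4$, and take $Y$ from Lemma 5.2. By the degree bound, $Y$ is supported on a set $V$ of at most $w:=2u(1+dk)^{\Lambda q}$ qubits.

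Let $\Pi_V$ delete all strings not supported in $V$. This map is a normalized partial trace, so it contracts the operator norm, and it fixes $Y$. Hence
$$
\|\Pi_V\tau(0,t)v\|\ge\|Y\|-\mu/4\ge\mu/2 .
$$
One of the at most $4^w$ coefficients of this operator therefore has modulus at least $\kappa:=4^{-w}\mu/2$.

For the other bounds, contractivity and (2) give $|F(t)v|_\infty\le|v|_1$ and $|F'(t)v|_\infty\le|\mathcal L(t)v|_1\le2kg|v|_1$. Finally, $|v|_1\le16^u|v|_\infty$. ∎

### 6.2 Long-range interactions: the unital case

An admissible operator may now involve all $n$ qubits, so we need $\ell_1$ control of the forward evolution. The following is a multisite version of the Grönwall argument behind Lieb–Robinson bounds.

**Lemma 6.3.** Suppose all terms are unital, and put $K_r=3^re^{2^krgT}$. Then for every $X$ and $0\le s\le t\le T$,
$$
\sum_{\mathrm{wt}(Q)\le r}\big|(\Phi(s,t)X)_Q\big|\le K_r\|X\|_* .
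$$

*Proof.* Let $p_V$ project onto the strings whose support contains $V$, and define $\mathcal N(X)=\sum_{|V|\le r}|p_VX|_2$. There are $3^{|V|}$ strings with support exactly $V$, and $\mathcal N(Q)\le2^{\mathrm{wt}(Q)}$. Therefore
$$
\sum_{\mathrm{wt}(Q)\le r}|X_Q|\le3^r\mathcal N(X),\qquad\mathcal N(X)\le\|X\|_* .
$$
It remains to bound the growth of $\mathcal N(X_t)$, where $X_t=\Phi(s,t)X$.

The terms disjoint from $V$ commute with $p_V$. Their sum generates unital channels, which contract $|\cdot|_2$. Variation of constants gives
$$
|p_VX_t|_2\le|p_VX|_2+\int_s^t\sum_{a:\,\gamma_a\cap V\ne\emptyset}|p_V\mathcal S_a(t')X_{t'}|_2\,dt' .
$$
The term $\mathcal S_a$ commutes with $p_{V\setminus\gamma_a}$ and annihilates strings disjoint from $\gamma_a$. So for every $Y$,
$$
|p_V\mathcal S_aY|_2\le|\mathcal S_a\,p_{V\setminus\gamma_a}Y|_2\le g_a\sum_{i\in\gamma_a}|p_{(V\setminus\gamma_a)\cup\{i\}}Y|_2 .
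$$

Each set $V'=(V\setminus\gamma_a)\cup\{i\}$ has size at most $r$, because $V$ meets $\gamma_a$. Given $V'$, the triple $(V,a,i)$ is determined by a qubit $i\in V'$, a term $a$ containing $i$, and the subset $V\cap\gamma_a$. After summing over $V$, the total coefficient of $|p_{V'}X_{t'}|_2$ is thus at most $2^krg$. Grönwall's inequality gives $\mathcal N(X_t)\le e^{2^krgT}\mathcal N(X)$. ∎

*Proof of Proposition 6.1, unital case.* Choose $q\ge2k$ with $K_{2k}2^{1-q}\le1/2$, and set $w=\Lambda q$. Let $Q$ satisfy $|v_Q|=|v|_\infty$.

Factor $\Phi(0,t)=\Phi_{N_0}\cdots\Phi_1$ into steps of length at most $\Delta_0$. Each $\Phi_l^{-1}$ is a Dyson series of $-\mathcal S$. Starting from $X^{(N_0)}=Q\in\mathcal W_q$, let $X^{(l-1)}$ be the truncation of $\Phi_l^{-1}X^{(l)}$ from Lemma 5.1(b). Write $X^{(l-1)}=\Phi_l^{-1}X^{(l)}+E_l$. Then $X^{(0)}\in\mathcal W_w$, $\sum_l\|E_l\|_*\le2^{1-q}$, and
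$$
\Phi(0,t)X^{(0)}=Q+\sum_l\Phi_{N_0}\cdots\Phi_lE_l .
$$
By Lemma 6.3, the coefficients of the last sum up to weight $2k$ have $\ell_1$ norm at most $1/2$. Hence
$$
\tfrac12|v|_\infty\le\big|2^{-n}\operatorname{tr}[v\,\Phi(0,t)X^{(0)}]\big|=\Big|\sum_RX^{(0)}_R\,(F(t)v)_R\Big|\le2^w|F(t)v|_\infty .
$$
So we may take $\kappa=2^{-w-1}$.

Lemma 6.3 with $X=R$ bounds the $\ell_1$ norm of each row of $F(t)$ by $2^wK_{2k}$. Row $R$ of $F'(t)$ lists the coefficients of $\mathcal S(t)\Phi(0,t)R$ up to weight $2k$. Only strings of weight at most $3k$ in $\Phi(0,t)R$ contribute to them, so this row has $\ell_1$ norm at most $3kg\,2^wK_{3k}$. The remaining bounds in (6) follow. ∎

## 7. The learning protocol

Set $\beta=\kappa/(4C_0)$, and let $I_j=(a_j,b_j)$ be a $\beta$-mesh. Fix a string $P$ with $1\le\mathrm{wt}(P)\le k$, and write $x_P(t)=\mathcal L(t)P=\sum_Qx_{P,Q}(t)Q$. This operator is Hermitian, has weight at most $2k$, and satisfies
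$$
\sum_Q\|x_{P,Q}\|_\infty\le gk . \tag{8}
$$
In the sparse case it is supported on a time-independent set of at most $u$ qubits.

Define
$$
y_j=\frac{F(b_j)P-F(a_j)P}{|I_j|},\qquad\mathcal A_j(z)=\frac1{|I_j|}\int_{I_j}F(s)z(s)\,ds .
$$
Equation (5) says that $\mathcal A_j(x_P)=y_j$ for every $j$.

### 7.1 Quantum data acquisition

A *snapshot at time $t$* is the following experiment. For each qubit $i$, draw Paulis $G_i,G_i'\in\{X,Y,Z\}$ and a sign $\sigma_i$, independently and uniformly. Prepare $\bigotimes_i(I+\sigma_iG_i)/2$, apply $\Phi(0,t)$, and measure each $G_i'$, with outcome $o_i=\pm1$. Set
$$
\widehat F_{RQ}=\prod_{i\in\operatorname{supp}R}3\sigma_i\mathbf 1[G_i=R_i]\ \prod_{i\in\operatorname{supp}Q}3o_i\mathbf 1[G_i'=Q_i].
$$
The input state, weighted by the first product, averages to $2^{-n}R$. Given the input, the second product is an unbiased estimate of the expectation of $Q$. Thus $\mathbb E\widehat F=F(t)$, and $|\widehat F_{RQ}|\le3^{w+2k}$.

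**Algorithm 1 (Data).** Given $\eta\in(0,1)$, put
$$
S_j=\big\lceil C_1\eta^{-2}\big(|I_j|^{-2}\log(nj/\delta)+J\big)\big\rceil .
$$
For each $j$:

1. Take $S_j$ snapshots at $a_j$ and $S_j$ at $b_j$. For every $P$, obtain $\widehat y_j$ by substituting their averages for $F(a_j)$ and $F(b_j)$.
2. Take $S_j$ snapshots $\widehat F^{(i)}$ at independent uniform times $s_i\in I_j$. Set $\widehat{\mathcal A}_j(z)=S_j^{-1}\sum_i\widehat F^{(i)}z(s_i)$.

### 7.2 Error and sample budgets

**Lemma 7.1.** For a large enough constant $C_1$, the following holds with probability at least $1-\delta$. For all $j$, all $P$, and all $z=\sum_{\mathrm{wt}(Q)\le2k}z_QQ$ with $z_Q\in\mathcal F$,
$$
|\widehat y_j-y_j|_\infty\le\eta,\qquad|\widehat{\mathcal A}_j(z)-\mathcal A_j(z)|_\infty\le\eta\sum_Q\|z_Q\|_\infty .
$$

*Proof.* Allow failure probability $\delta/(2j^2)$ for window $j$. There are at most $(4n)^{w+2k}$ pairs $(R,Q)$. The first claim follows from Hoeffding's inequality at accuracy $\eta|I_j|/2$ and a union bound.

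For the second claim, fix $(R,Q)$ and consider the linear functional
$$
f\longmapsto\frac1{S_j}\sum_i\widehat F^{(i)}_{RQ}f(s_i)-\frac1{|I_j|}\int_{I_j}F(s)_{RQ}f(s)\,ds
$$
on $\mathcal F$. For fixed $f$ it is a centred average of independent bounded variables. By (3) and the volume bound, the unit sphere of $\mathcal F$ has a $1/2$-net of at most $5^J$ points.

Hoeffding's inequality bounds the functional by $\eta/2$ on the net, for all $(R,Q)$, once $S_j$ exceeds a constant times $\eta^{-2}(J+\log(nj/\delta))$. This holds because $|I_j|\le T$. The functional then has norm at most $\eta$, and summing over $Q$ finishes the proof. ∎

The next lemma turns small window averages into a uniform bound.

**Lemma 7.2.** Let $v=\sum_{\mathrm{wt}(Q)\le2k}v_QQ$ with $v_Q\in\mathcal F$. In the sparse case, assume that $v$ is supported on a fixed set of at most $2u$ qubits. Then
$$
\sup_t|v(t)|_\infty\le\frac2\kappa\max_j|\mathcal A_j(v)|_\infty .
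$$

*Proof.* Call the left side $W$. Fix $t$, and let $I_j$ be its window from Definition 2.1. For $s\in I_j$, both $v(t)$ and $v(s)-v(t)$ are admissible. By (6),
$$
|F(s)v(s)-F(t)v(t)|_\infty\le C_0|v(s)-v(t)|_\infty+C_0|s-t|W\le2C_0\beta W=\kappa W/2 .
$$
Averaging over $s$ and using the lower bound in (6) gives
$$
\kappa|v(t)|_\infty\le|F(t)v(t)|_\infty\le|\mathcal A_j(v)|_\infty+\kappa W/2 .
$$
Take the supremum over $t$. ∎

### 7.3 Classical postprocessing

Call $z=\sum_{\mathrm{wt}(Q)\le2k}z_QQ$ *feasible* if all $z_Q\in\mathcal F$ and $\sum_Q\max_j|z_Q(t_j)|\le2gk$. In the sparse case, also require that $z$ is supported on a fixed set of at most $u$ qubits.

**Algorithm 2 (Reconstruction).**

1. For each $P$, find a feasible $\widehat x_P$ that minimizes $\widehat r(z)=\max_j|\widehat{\mathcal A}_j(z)-\widehat y_j|_\infty$ to within $\eta$.
2. At any requested time $t$, convert the values $\widehat x_P(t)$ to $\widehat h_A(t)$ and $\widehat c_{AB}(t)$ by Lemma A.1.

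For each $P$, step 1 is one linear program in the unital case. In the sparse case it is one linear program for each of the $O(n^u)$ possible supports. All programs have size $\mathrm{poly}(n,J)$.

### 7.4 Complexity and completion of the proof

*Proof of Theorem 2.1.* Work on the event of Lemma 7.1, and fix $P$. Let $r(z)=\max_j|\mathcal A_j(z)-y_j|_\infty$. By (3), every feasible $z$ has $\sum_Q\|z_Q\|_\infty\le4gk$. Therefore
$$
|\widehat r(z)-r(z)|\le\eta':=(4gk+1)\eta . \tag{9}
$$

We next construct a feasible point close to $x_P$. At most one Hamiltonian coefficient contributes to $x_{P,Q}$, namely the one with $A\propto PQ$. At most $kd\,16^k$ dissipative coefficients contribute, since $A$ and $B$ must lie in a set of $\Gamma$ that meets the support of $P$. Each enters with a bounded multiplier. Hence $x_{P,Q}$ is within $C_2\rho$ of $\mathcal F$, for a constant $C_2$.

Let $z^*_Q$ be a nearest point of $\mathcal F$ to $x_{P,Q}$. Since $0\in\mathcal F$, we have $\|z_Q^*\|_\infty\le2\|x_{P,Q}\|_\infty$. In particular $z_Q^*=0$ whenever $x_{P,Q}\equiv0$. By (8), $z^*$ is feasible, and by (6), $r(z^*)\le C_0C_2\rho$.

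Near-optimality and (9) give $r(\widehat x_P)\le r(z^*)+3\eta'$. Applying Lemma 7.2 to $\widehat x_P-z^*$ yields
$$
\sup_t|\widehat x_P(t)-x_P(t)|_\infty\le C_2\rho+\frac2\kappa\big(2C_0C_2\rho+3\eta'\big).
$$
Lemma A.1 multiplies this error by a constant. Taking $\eta$ to be a small constant times $\epsilon$ gives the stated accuracy.

The protocol uses $3\sum_jS_j$ samples. The windows are disjoint, so convexity gives $J^3\le T^2\sum_j|I_j|^{-2}$. The contribution of order $\eta^{-2}J^2$ is therefore absorbed in (4).

Finally, if $\|f'\|_\infty\le M\|f\|_\infty$ on $\mathcal F$, then $\lceil TM/\beta\rceil$ equal windows form a $\beta$-mesh. This gives the last claim. ∎

## 8. Optimality

We now prove Theorem 2.2.

### 8.1 Upper bounds

**Polynomials.** Write $t(\phi)=\frac T2(1-\cos\phi)$, and let $N=\lceil2\pi(m+T)/\beta\rceil$. Take as windows the images of $(\pi l/N,\pi(l+1)/N)$ for $1\le l\le N-1$.

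For $f$ of degree at most $m$, Bernstein's inequality [12] states that $|\frac d{d\phi}f(t(\phi))|\le m\|f\|_\infty$. Every angle in $[0,\pi]$ is within $2\pi/N$ of all points of some window. So the windows form a $\beta$-mesh. Their lengths are
$$
T\sin\frac{(2l+1)\pi}{2N}\,\sin\frac\pi{2N}\ \ge\ \frac T{N^2}\min\{2l+1,\,2N-2l-1\}.
$$
The $j$-th shortest thus has length at least $Tj/(2N^2)$, and (4) gives
$$
S=O\Big(m^4\epsilon^{-2}\sum_jj^{-2}\log(nj/\delta)\Big)=O\big(m^4\epsilon^{-2}\log(n/\delta)\big).
$$
The shortest queried time is at least $T/N^2=\Omega(m^{-2})$, independently of $\epsilon$.

**Trigonometric polynomials.** Bernstein's inequality gives $\|f'\|_\infty\le(2\pi m/T)\|f\|_\infty$. Apply the last statement of Theorem 2.1.

**Hölder functions.** Let $\mathcal F$ consist of piecewise polynomials of degree $r=\lceil\alpha\rceil-1$ on $m$ equal pieces. Taylor's theorem gives $\rho\le(T/m)^\alpha$, so some $m=O(\epsilon^{-1/\alpha})$ makes $C\rho\le\epsilon/2$.

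On each piece, Markov's inequality [12] gives $|f'|\le2r^2(m/T)\|f\|_\infty$. Splitting each piece into $\lceil(2r^2+T)/\beta\rceil$ equal windows therefore gives a $\beta$-mesh. Theorem 2.1 at accuracy $\epsilon/2$ uses $O(m^3\epsilon^{-2}\log(nm/\delta))$ samples, as claimed.

### 8.2 Lower bounds

Fix any constant $0<\nu\le g/6$. For $\theta\in\{0,1\}^{n\times L}$, consider
$$
\mathcal S_\theta(t)(X)=\sum_{i=1}^nc_i(t)(Z_iXZ_i-X),\qquad c_i=2\nu+\sum_{l=1}^L\theta_{il}f_l .
$$

**Lemma 8.1.** Suppose the continuous functions $f_1,\dots,f_L$ satisfy:

1. $\sum_l|f_l(t)|\le\nu$ for all $t$;
2. $\|\sum_l\sigma_lf_l\|_\infty>2\epsilon$ for every nonzero $\sigma\in\{0,\pm1\}^L$;
3. $\frac1L\sum_l\big(\int_0^tf_l\big)^2\le\lambda t^2$ for all $t$.

Then any learner that achieves error $\epsilon$ with probability at least $1-\delta$ for every $\theta$ has worst-case total evolution time
$$
t_{\rm tot}\ge\frac{\nu e^{-4\nu T}}{4\lambda}\log\frac{nL}\delta .
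$$
Its number of samples is at least $t_{\rm tot}/T$.

*Proof.* By condition 1 the rates lie in $[\nu,3\nu]$, so the generator belongs to both cases of Problem 2.1. The channel $\Phi(0,t)$ applies each $Z_i$ independently with probability $p_i=\frac12(1-e^{-2\int_0^tc_i})$.

Reveal these flips to the learner after every call. Let $\mathbb P_\theta$ be the law of the full classical transcript. Given the transcript so far, the learner's quantum state does not depend on $\theta$. So $\theta$ enters only through the conditional laws of the flips.

Changing the bit $\theta_{il}$ changes $p_i$ by at most $|\int_0^tf_l|$. For every $\theta$,
$$
p_i(1-p_i)\ge\tfrac14(1-e^{-4\nu t})\ge\nu te^{-4\nu T}.
$$
The Bernoulli relative entropy satisfies $D(p\|p')\le(p-p')^2/(p'(1-p'))$. Let $\theta^b$ denote $\theta$ with a uniformly random position $b$ flipped. The chain rule and condition 3 give
$$
\mathbb E_b\,D(\mathbb P_\theta\|\mathbb P_{\theta^b})\le\lambda\nu^{-1}e^{4\nu T}\,t_{\rm tot}. \tag{10}
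$$

By condition 2, an $\epsilon$-accurate output determines the true parameter. Call the decoded value $\widehat\theta$. Draw $\theta$ and $b$ uniformly, and consider the event $\widehat\theta=\theta$.

If the transcript has law $\mathbb P_\theta$, this event has probability at least $1-\delta$. If it has law $\mathbb P_{\theta^b}$, the event requires a decoding error at exactly position $b$. Since $b$ is then independent of $\theta^b$ and the transcript, the probability is at most $\delta/(nL)$.

By data processing and $\delta\le1/4$,
$$
\mathbb E_{\theta,b}\,D(\mathbb P_\theta\|\mathbb P_{\theta^b})\ge(1-\delta)\log\frac{nL}\delta-\log2\ge\frac14\log\frac{nL}\delta .
$$
Combining this with (10) proves the lemma. ∎

We apply the lemma with $\epsilon\le\nu/3$.

**Polynomials.** Let $\mathrm T_m$ be the Chebyshev polynomial. Take $L=1$ and
$$
f_1(t)=\frac{3\epsilon}{1+2m^2}\,\frac d{dt}\Big[t\,\mathrm T_m(2t/T-1)\Big]. \tag{11}
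$$
This polynomial has degree $m$. On $[-1,1]$ we have $|\mathrm T_m|\le1$ and $|\mathrm T_m'|\le m^2$, with equality at $1$. Hence $\|f_1\|_\infty=f_1(T)=3\epsilon$. Condition 3 holds with $\lambda=9\epsilon^2/(1+2m^2)^2$, which gives $\Omega(m^4\epsilon^{-2}\log(n/\delta))$.

**Trigonometric polynomials.** For $m<7$, use the single function $f_1\equiv3\epsilon$. Otherwise put $\Delta=T/(m+1)$, and use the shifted Fejér kernels
$$
\varphi_l(t)=\left(\frac{\sin(\pi(m+1)(t-l\Delta)/T)}{(m+1)\sin(\pi(t-l\Delta)/T)}\right)^2,\qquad0\le l\le m .
$$
They have degree $m$, sum to one, and satisfy $\varphi_l(l'\Delta)=\mathbf 1[l=l']$.

Take $f_l=3\epsilon(\varphi_l-\varphi_{l+1})$ for the $L=\Theta(m)$ even indices $l$ with $[l\Delta,(l+1)\Delta]\subset[T/4,3T/4]$. Conditions 1 and 2 follow from the listed properties. Moreover,
$$
\int_0^tf_l=3\epsilon\Big(\int_{t-\Delta}^t\varphi_l-\int_{-\Delta}^0\varphi_l\Big),\qquad\text{so}\qquad\sum_l\Big|\int_0^tf_l\Big|\le6\epsilon\Delta .
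$$
This gives condition 3 with $\lambda=O(\epsilon^2m^{-3})$ for $t\ge T/8$. For $t\le T/8$ we have $|f_l(t)|=O(\epsilon m^{-2})$, which also suffices. The lemma gives $\Omega(m^3\epsilon^{-2}\log(nm/\delta))$.

**Hölder functions.** Fix a smooth $\psi$ with compact support in $(0,1)$ and $\sup|\psi'|=1$. Take
$$
f_l(t)=3\epsilon\,\psi'\big((t-T/2)/\Delta-l+1\big),\qquad1\le l\le L=\lfloor T/(2\Delta)\rfloor .
$$
The supports are disjoint, so conditions 1 and 2 hold. The rates have Hölder constant $O(\epsilon\Delta^{-\alpha})$, which is at most one for a suitable $\Delta=\Theta(\epsilon^{1/\alpha})$.

At each $t$, at most one integral $\int_0^tf_l$ is nonzero. It has modulus at most $3\epsilon\Delta$ and vanishes for $t\le T/2$. Thus $\lambda=O(\epsilon^2\Delta^3)$, which gives the last lower bound and completes the proof of Theorem 2.2. ∎

**Remark (The exponent four is also necessary without noise).** In the access model of Problem 2.1, compare the one-qubit Hamiltonians with $h_Z=0$ and $h_Z=f_1$ from (11). Their evolutions differ by a rotation of angle at most $\phi=3\epsilon T/(1+2m^2)$. The transcripts of $S$ adaptive experiments therefore have Bhattacharyya coefficient at least $\cos^S(\phi/2)$. Success forces this coefficient to be at most $2\sqrt{\delta(1-\delta)}$. Hence $S=\Omega(m^4\epsilon^{-2}\log(1/\delta))$.

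## 9. Outlook and open problems

**Dependence on the horizon:** The constant in Theorem 2.3 comes from iterating a crude one-step estimate. Its correct growth with $gT$ is open, both on lattices and on general graphs. Any improvement to Proposition 6.1 carries over to the protocol.

**Long-range couplings with non-unital noise:** The two cases of Proposition 6.1 cannot simply be merged. Under independent amplitude damping, $\tau(0,t)Z_i=(1-p)Z_i+pI$ for some $p>0$. The operator $v=pI-n^{-1}\sum_iZ_i$ has $|v|_\infty\ge p$, yet every Pauli coefficient of $\tau(0,t)v$ has modulus at most $1/n$. Treating this combination may require other input distributions or explicit decay assumptions.

**Intermediate control:** Our lower bounds concern calls to $\Phi(0,t)$. They do not cover experiments that intervene during a run, where the optimal dependence on $m$ may be smaller.

## References

[1] D. Stilck França, C. Rouzé, A. H. Werner, T. Möbus. Learning and certification of local time-dependent quantum dynamics and noise. arXiv:2510.08500.

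[2] J. Jiménez-Rodríguez, G. Franceschetto, A. Acín, L. Pereira. Rigorous time-dependent Hamiltonian learning via continuous weak measurements. arXiv:2607.16047.

[3] D. Stilck França, L. A. Markovich, V. V. Dobrovitski, A. H. Werner, J. Borregaard. Efficient and robust estimation of many-qubit Hamiltonians. *Nature Communications* 15 (2024).

[4] I. Arad, Z. Chen, N. Guo, P. Rebentrost, Z. Yu. Near-optimal learning of local Lindbladians. arXiv:2606.20535.

[5] T. Möbus, T. Bergamaschi, D. Stilck França, C. Rouzé. Robust structure learning of $k$-local Lindbladians. arXiv:2606.23652.

[6] L. Lewis, E. Tang, J. Wright. Learning the structure of open quantum systems. arXiv:2606.30358.

[7] E. Bairey, I. Arad, N. H. Lindner. Learning a local Hamiltonian from local measurements. *Physical Review Letters* 122, 020504 (2019).

[8] T. Olsacher, T. Kraft, C. Kokail, B. Kraus, P. Zoller. Hamiltonian and Liouvillian learning in weakly-dissipative quantum many-body systems. arXiv:2405.06768.

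[9] E. Candès, T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Annals of Statistics* 35 (2007).

[10] T. Kuwahara. Exponential bound on information spreading induced by quantum many-body dynamics with long-range interactions. *New Journal of Physics* 18, 053034 (2016).

[11] F. John. Continuous dependence on data for solutions of partial differential equations with a prescribed bound. *Communications on Pure and Applied Mathematics* 13 (1960).

[12] P. Borwein, T. Erdélyi. *Polynomials and Polynomial Inequalities*. Springer, 1995.

## Appendix A. From transfer-matrix entries to physical coefficients

For completeness we prove the form of the peeling argument of [4] that we use. The time $t$ is fixed and omitted.

**Lemma A.1.** Suppose the numbers $x_{P,Q}$ with $\mathrm{wt}(P)\le k$ are given to within a known error $e$. Then all $h_A$ and $c_{AB}$ can be computed to within $C(k,d)\,e$ in polynomial time.

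*Proof.* Expand $\mathcal S(X)=\sum_{A,B}\chi_{AB}AXB$ over all Pauli strings. By (1), $\chi_{AB}=c_{AB}$ for $A,B\ne I$. Since $\sum c_{AB}BA$ is Hermitian, we also have $h_A=-2\operatorname{Im}\chi_{AI}$. It therefore suffices to estimate $\chi_{AB}$ when $A\ne I$ and $U=\operatorname{supp}A\cup\operatorname{supp}B$ has at most $k$ qubits.

Consider the map $X\mapsto2^{|U|-n}\operatorname{tr}_{U^c}\mathcal S(X\otimes I)$ on the qubits in $U$. Its matrix in the Pauli basis has entries $x_{P,Q}$, for $P,Q$ supported in $U$, with $x_{I,Q}=0$. Its coefficient along $X\mapsto AXB$ is
$$
\chi^U_{AB}=\chi_{AB}+\sum_{E\ne I}c_{A\otimes E,\,B\otimes E}, \tag{12}
$$
where $E$ runs over strings on $U^c$.

The matrices of the maps $X\mapsto AXB$ on $U$ are mutually orthogonal and have Frobenius norm $2^{|U|}$. The data thus determine $\chi^U_{AB}$ to within $2^ke$. Each nonzero summand in (12) is supported in a set of $\Gamma$ containing $U$, so there are at most $d4^k$ of them.

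Put $e_{k+1}=0$ and $e_l=2(2^ke+d4^ke_{l+1})$. Proceed downward in $l=|U|$, from $k$ to $1$. Subtract the estimates already obtained for the summands in (12) from the estimate of $\chi^U_{AB}$. Replace the result by zero if its modulus is at most $e_l/2$.

We claim that at level $l$ the error is at most $e_l$, and that vanishing coefficients are estimated as exactly zero. By induction, only the nonzero summands in (12) carry an error. The error before thresholding is therefore at most $2^ke+d4^ke_{l+1}=e_l/2$, and both parts of the claim follow. The final error is at most $2e_1=C(k,d)\,e$. ∎
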